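# All separable solutions of the planar Euler equations, and the uniqueness of Gerstner's wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flows of Gerstner and Kirchhoff, the Ptolemaic vortices, and all ideal flows with harmonic labels are *separable*: the particle position is a finite sum of products of a function of time and a function of the label. We classify the separable solutions of the two-dimensional Euler equations, with no bound on the number of terms. This proves a conjecture of Saleva and Tuomela, who treated at most four real terms. We also classify the analytic flows in which each particle has finitely many frequencies. We then show that, in both classes, Gerstner's wave is the only analytic gravity water wave with a non-flat surface. No periodicity, symmetry, steadiness or depth condition is assumed.

## 1. Introduction

### 1.1 Setting

Let $I$ be an open time interval and $\Omega\subset\mathbb R^2$ a connected open set of labels. Write $Z(t,a)\in\mathbb C$ for the position of the particle $a$, and $d$ for the exterior derivative in $a$. We call $Z$ a *flow* if $dZ\wedge d\bar Z$ is nowhere zero and

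$$dZ\wedge d\bar Z\quad\text{and}\quad dZ_t\wedge d\bar Z\quad\text{do not depend on }t. \tag{1}$$

Locally in $a$, these are the incompressible Euler equations, with or without gravity [CM, §2]. They imply

$$dZ_t\wedge d\bar Z=i\omega\,dZ\wedge d\bar Z, \tag{2}$$

where $\omega=\omega(a)$ is real and equals half the vorticity.

A flow is *separable* if

$$Z(t,a)=c(t)+\sum_{j=1}^N A_j(t)\,U_j(a),\qquad c,A_j\in C^2(I,\mathbb C),\quad U_j\in C^\infty(\Omega,\mathbb C). \tag{3}$$

Its complex and real ranks are

$$r_{\mathbb C}=\dim\operatorname{span}_{\mathbb C}\{dZ(t):t\in I\},\qquad r_{\mathbb R}=\dim\operatorname{span}_{\mathbb R}\{\operatorname{Re}dZ(t),\operatorname{Im}dZ(t):t\in I\}.$$

### 1.2 Previous results

Abrashkin and Yakubovich [AY] generalized the flows of Gerstner [G] and Kirchhoff to the Ptolemaic flows. Aleman and A. Constantin [AC] asked for all flows with harmonic labelling maps, and O. Constantin and Martín [CM] found them. These flows are separable by [CM, Theorems 1 and 2]. Martín and Tuomela [MT] showed that harmonicity is not essential to the construction.

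The best previous result is due to Saleva and Tuomela [ST]. They classified the separable flows with $r_{\mathbb R}\le4$, obtaining the families listed below, and conjectured that there are no others. Writing $k$ for the real rank, they say: "It appears that for $k>4$ there really are no solutions but we could not find a sufficiently neat way to prove this."

Gerstner's wave has been the only known explicit periodic gravity wave for two centuries; see the survey [AP]. It has been characterized among *periodic travelling* waves by having isobaric streamlines [K, MM].

### 1.3 New results

In the following list, $c(t)$ is an arbitrary translation. The functions $u,v,f$ of the label are real, and $U,V$ are complex. The constants $\alpha,\beta,\gamma,\nu$ are real.

* **(F1) Affine flows.** $Z=c+P(t)u+Q(t)v$, where $\operatorname{Im}(\bar PQ)=1$ and $P'\bar Q-Q'\bar P$ is constant.
* **(F2) Kelvin waves** (compare [CC]). $Z=c+P(t)\,(u+k(t)f)+Q(t)v$, where $P,Q$ are as in (F1), $k'=|P|^{-2}$, and $df\wedge dv=0$.
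* **(F3) Ptolemaic flows.** $Z=c+e^{i\alpha t}U+e^{i\beta t}V$, where $\alpha\ne\beta$ and $dU\wedge d\bar V=0$.
* **(F4) Hyperbolic flows.** $Z=c+e^{i\gamma t}(e^{\nu t}U+e^{-\nu t}V)$, where $\nu>0$ and $dU\wedge d\bar U=dV\wedge d\bar V=0$.
* **(F5) Parabolic flows.** $Z=c+e^{i\gamma t}(U+tV)$, where $dV\wedge d\bar V=0$ and $dU\wedge d\bar V+dV\wedge d\bar U=0$.

Substitution in (1) shows that each formula defines a flow wherever its Jacobian is nonzero.

**Theorem 1.** *Let $Z$ be a separable flow, with any number of terms.*

*(a) If the $U_j$ are real-analytic, then $Z$ has one of the forms (F1)–(F5) on $I\times\Omega$. In particular $r_{\mathbb R}\le4$.*

*(b) In general, every point of a dense open subset of $\Omega$ has a neighbourhood $\Omega'$ such that $Z$ has one of these forms on $I\times\Omega'$.*

No analyticity in time is assumed. The localization in (b) is necessary (Remark 7).

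Next we allow the time dependence to vary from particle to particle. An *exponential polynomial* is a finite linear combination of terms $t^je^{\lambda t}$, with $\lambda\in\mathbb C$.

**Theorem 2.** *Let $Z$ be a real-analytic flow in which every trajectory $Z(\cdot,a)$ is an exponential polynomial. The exponents and the number of terms may depend on $a$. Then either $Z$ is separable with analytic $U_j$, or all particles rotate uniformly about a common centre $c(t)$, each with its own angular velocity. In both cases, after a common translation is subtracted, every trajectory has at most two terms.*

Thus a planar ideal flow cannot have a third epicycle.

Fix $g>0$. A *water wave* is a flow on $\mathbb R\times\Omega$ together with a regular real-analytic curve $\mathbb R\ni s\mapsto a(s)\in\Omega$, which labels the free surface. Writing $Z(t,s)=Z(t,a(s))$, we require:

* **(W1)** $\operatorname{Re}[(Z_{tt}+ig)\bar Z_s]=0$. This says that the pressure is constant along the surface.
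* **(W2)** $\sup_{t,s}|\operatorname{Im}Z(t,s)|<\infty$, and for each $t$, $\operatorname{Re}Z(t,s)\to\pm\infty$ as $s\to\pm\infty$.

The requirement $a(s)\in\Omega$ means that the formula for $Z$ extends slightly across the surface.

**Theorem 3.** *Suppose that a water wave is separable with real-analytic $U_j$, or satisfies the hypotheses of Theorem 2. Then either its surface is a horizontal line at all times, or it is Gerstner's wave on a uniform horizontal current:*

$$Z=c_0+c_1t+U+Ce^{i(\kappa\bar U+\beta t)},\qquad \beta^2=g\kappa>0,\quad c_1\in\mathbb R,\quad C\ne0. \tag{4}$$

*Here $U$ is a local coordinate on $\Omega$, and $\operatorname{Im}U$ is constant on the surface.*

In (4) the surface is periodic and every particle oscillates vertically. So these classes contain no solitary wave, no standing wave, and no wave over a flat bed.

The main new ingredient is Lemma 4. It shows that, in a separable flow, the deformation history of a particle is determined by its vorticity, up to rotation and finitely many choices. Outside the case $r_{\mathbb C}\le2$, this forces the level curves of the vorticity to be straight lines or logarithmic spirals (including circles). We then treat each possibility.

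## 2. The deformation is an algebraic function of the vorticity

We use the following standard fact three times.

> $(*)$ A complex projective algebraic set that misses a hyperplane is finite.

Our use of it is modelled on the finiteness of the Wronski map; compare [EH].

A finite-dimensional space of functions on a connected open set has *unique continuation* (UC) if no nonzero element vanishes on a nonempty open subset. Spaces of analytic functions have UC. For any finite-dimensional space, every nonempty open set contains a ball on which the restricted space has UC: take a ball that minimizes the dimension of the restricted space.

Given (3), put

$$\mathcal A=\operatorname{span}_{\mathbb C}\{A_j,\bar A_j\},\qquad \mathcal E=\operatorname{span}_{\mathbb C}\{1,U_j,\bar U_j\}.$$

In Sections 2 and 3 we assume that both spaces have UC. Shrinking $\Omega$ then changes neither $r_{\mathbb C}$ nor $r_{\mathbb R}$.

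For each label $a$, define the two-time kernel

$$K_a(t,\tau)=\frac{dZ(t)\wedge d\bar Z(\tau)}{dZ\wedge d\bar Z}\,(a).$$

It is an element of $\mathcal A\otimes\mathcal A$ of tensor rank at most two. By (1) and (2),

$$K_a(t,t)=1,\qquad \partial_1K_a(t,t)=i\omega(a),$$

where $\partial_1$ is the derivative in the first variable.

Let $\mathcal K$ be the set of all $K\in\mathcal A\otimes\mathcal A$ of rank at most two such that $K(t,t)\equiv1$ and $\partial_1K(t,t)$ is constant. Denote this constant by $i\lambda(K)$. Then $\mathcal K$ is a complex affine algebraic set, and $\lambda$ is the restriction of a linear function.

**Lemma 4.** *Every fibre of $\lambda:\mathcal K\to\mathbb C$ is finite.*

*Proof.* Fix $\lambda_0$. Let $\mathcal C$ be the algebraic cone of tensors $K$ of rank at most two for which $K(t,t)$ equals a constant $j(K)$ and $\partial_1K(t,t)\equiv i\lambda_0\,j(K)$. The fibre over $\lambda_0$ is $\mathcal C\cap\{j=1\}$. By $(*)$, it suffices to show that $K\in\mathcal C$ and $j(K)=0$ imply $K=0$.

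Write $K(t,\tau)=\det(p(t),q(\tau))$ with $p,q\in\mathcal A^2$. If $j(K)=0$, then

$$\det(p,q)=\det(p',q)=0\quad\text{on }I.$$

We may suppose $p,q\not\equiv0$. By UC there is a subinterval on which neither vanishes. There $\det(p',p)=0$, so $p$ is parallel to a fixed nonzero vector $e\in\mathbb C^2$, and so is $q$. The functions $\det(p,e)$ and $\det(q,e)$ belong to $\mathcal A$, so they vanish on all of $I$. Hence $K=0$. ∎

Call a complex-valued analytic function on a real interval *algebraic* if it is algebraic over the rational functions. This class is closed under sums, products, conjugation, differentiation, and division by nonvanishing members.

**Corollary 5.** *If $\omega$ is constant, then $K_a$ does not depend on $a$. Otherwise there is a disc in $\Omega$ on which $d\omega\ne0$ and the coordinates of $K_a$ are algebraic functions of $\omega(a)$.*

*Proof.* The first statement follows from Lemma 4 and continuity. By Lemma 4, each irreducible component of $\mathcal K$ is a point, or a curve on which $\lambda$ is nonconstant. So $\lambda$ is a finite holomorphic covering over the complement of a finite subset of $\mathbb C$. Choose a disc on which $d\omega\neq0$ and whose image under $\omega$ lies in an evenly covered set. On this disc, the continuous map $a\mapsto K_a$ takes values in a single sheet. ∎

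## 3. The rank bound

**Proposition 6.** *Suppose that $\mathcal A$ and $\mathcal E$ have UC. If $\omega$ is constant, then $r_{\mathbb R}=2$. Otherwise $r_{\mathbb R}\le3$ or $r_{\mathbb C}\le2$.*

*Proof.* We shrink $\Omega$ whenever convenient. Assume $0\in I$, and use $z=Z(0,a)$ as the label. Then

$$Z_z(t)=K(t,0),\qquad Z_{\bar z}(t)\overline{Z_{\bar z}(\tau)}=K(t,0)\overline{K(\tau,0)}-K(t,\tau). \tag{5}$$

If $\omega$ is constant, then $Z_z$ and $|Z_{\bar z}|$ do not depend on $z$. So $Z_{\bar z}$ is antiholomorphic with constant modulus, hence constant in $z$. Thus $r_{\mathbb R}=2$.

From now on $\omega$ is nonconstant, and we work in the disc of Corollary 5.

**Step 1: equality of mixed derivatives.** If $Z_{\bar z}\equiv0$, then $Z_z$ is holomorphic with modulus one, so $Z$ is affine in $z$ and $\omega$ is constant. We may therefore assume that $m=Z_{\bar z}(t_1,\cdot)$ is nowhere zero for some $t_1$. By (5),

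$$Z_z=F(t,\omega),\qquad Z_{\bar z}=H(t,\omega)\,m(z),\qquad H(t_1,\cdot)=1,$$

where $F$ and $H$ are algebraic in $\omega$ for each $t$. Put $F_1=F(t_1,\cdot)$. Use $Z_{z\bar z}=Z_{\bar zz}$, first at $t_1$ and then at general $t$:

$$m_z=F_1'(\omega)\,\omega_{\bar z},\qquad (F_\omega-HF_1')\,\omega_{\bar z}=H_\omega\,m\,\omega_z. \tag{6}$$

If $H_\omega\equiv0$, then $H$ and $F-HF_1$ depend only on $t$. Since

$$dZ(t)=(F-HF_1)\,dz+H\,dZ(t_1),$$

we obtain $r_{\mathbb C}\le2$.

Otherwise we may assume that $H_\omega(t_2,\cdot)$ is nowhere zero for some $t_2$. Let $\varphi=\arg\omega_{\bar z}$ be the angle of $\nabla\omega$. The second equation in (6), at $t_2$, gives $m=\Gamma(\omega)e^{2i\varphi}$ with $\Gamma$ algebraic and nowhere zero. Thus

$$Z_z=F(t,\omega),\qquad Z_{\bar z}=G(t,\omega)\,e^{2i\varphi}, \tag{7}$$

where $G=H\Gamma$ is algebraic in $\omega$. The first equation in (6) becomes

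$$\varphi_z=\frac{F_1'-\Gamma'}{2i\Gamma}\,\omega_z .$$

Conjugating, we get $\varphi_{\bar z}=b'(\omega)\,\omega_{\bar z}$ for a complex-valued analytic function $b$. Therefore

$$\Phi=\varphi-b(\omega)\quad\text{is holomorphic in }z. \tag{8}$$

If $\Phi$ is constant, then $\varphi$ is an analytic function of $\omega$. The level curves of $\omega$ are then straight, and by (7) the real Jacobian matrix $DZ$ depends only on $(t,\omega)$. Steps 2 and 3 treat this case. Steps 4 and 5 treat nonconstant $\Phi$.

**Step 2: parallel lines.** Suppose that $\Phi$ and $\varphi$ are constant. Rotate to Cartesian labels $(u,v)$ with $\omega=\omega(v)$. Then $Z_u$ and $Z_v$ do not depend on $u$, so $Z_u=P(t)$. The Jacobian equals one, so

$$Z_v=P\,(\mu+i|P|^{-2}),$$

with $\mu(t,v)$ real and $\mu(0,v)=0$.

The coefficient $Z_{tu}\bar Z_v-Z_{tv}\bar Z_u$ of $dZ_t\wedge d\bar Z$ equals $-|P|^2\mu_t$ plus a function of $t$. By (1), $|P|^2\mu_{tv}$ does not depend on $t$. Hence $\mu=\mu_0(t)+k(t)h(v)$ with real $\mu_0,k,h$. The real and imaginary parts of $dZ(t)$ therefore lie in the span of $du$, $dv$ and $h\,dv$. So $r_{\mathbb R}\le3$.

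**Step 3: nonparallel lines.** Suppose that $\Phi$ is constant and $\varphi$ is not. After shrinking, $DZ=M(t,\varphi)$ is analytic in $\varphi$, and $d\varphi\neq0$. The unit vector $e(\varphi)=ie^{i\varphi}$ is tangent to the level lines. Symmetry of $D^2Z$ gives $M_\varphi e=0$.

Write $Me=x+iy$. Then $(Me)_\varphi=Me_\varphi$, and so

$$xy_\varphi-yx_\varphi=\det M=1.$$

By (3), the functions $x(t,\cdot)$ and $y(t,\cdot)$ span a finite-dimensional complex space $\mathcal B$ of analytic functions. The Wronskian is linear on $\Lambda^2\mathcal B$, so the decomposable bivectors with constant Wronskian form an algebraic cone. Two analytic functions with zero Wronskian are linearly dependent. By $(*)$, only finitely many decomposable bivectors have Wronskian $1$.

By continuity, the span of $x(t,\cdot)$ and $y(t,\cdot)$ does not depend on $t$. Since $M(0,\varphi)$ is the identity, $M(t,\varphi)e(\varphi)=M_0(t)e(\varphi)$ for a real matrix $M_0(t)$. Differentiating in $\varphi$ gives $Me_\varphi=M_0e_\varphi$, so $M=M_0$. Then $\omega$ is constant, a contradiction.

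**Step 4: spirals.** Suppose that $\Phi$ is nonconstant, and shrink so that $\Phi'\neq0$. By (8), $\psi=\operatorname{Im}\Phi$ and $\omega$ are analytic functions of each other. Since $\psi_{\bar z}=\frac i2\overline{\Phi'}$, we have $\varphi=-\operatorname{Im}\log\Phi'+\text{const}$.

By (8) again, the harmonic function $\operatorname{Re}\Phi+\operatorname{Im}\log\Phi'$ is a function of $\psi$. As $\psi$ is harmonic with nonzero gradient, this function is $b_1\psi+\text{const}$ for some real $b_1$. Put $\delta=b_1-i$. Then $\log\Phi'-\delta\Phi$ has constant imaginary part, so it is constant. Hence $e^{-\delta\Phi}$ is an affine function of $z$. After translating the plane, we have real coordinates $(\rho,s)$ with

$$z=e^{\delta(\rho+is)},\qquad\omega=\omega(s),\qquad e^{2i\varphi}=\frac{s_{\bar z}}{s_z}=-\frac{\delta z}{\bar\delta\bar z}.$$

Now (7) gives $Z_\rho=\delta z(F-G)$ and $Z_s=i\delta z(F+G)$. Set

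$$\zeta(t,s)=e^{i\delta s}(F-G).$$

Then $Z-e^{\delta\rho}\zeta$ does not depend on $\rho$. Its $s$-derivative is $e^{\delta\rho}$ times a function of $(t,s)$, and must therefore vanish. So $Z=e^{\delta\rho}\zeta(t,s)$ up to a function of $t$.

Let $E$ be the complex span of the functions $\zeta(t,\cdot)$, so that $r_{\mathbb C}=\dim E$. Every element of $E$ is $e^{i\delta s}$ times an algebraic function of $\omega$. Define

$$B(\xi,\eta)=\xi\eta_s-q\,\eta\xi_s,\qquad q=\bar\delta/\delta .$$

Note that $|q|=1$ and $q\ne1$. Equations (1) and (2) become

$$B(\zeta,\bar\zeta)=J,\qquad B(\zeta_t,\bar\zeta)=i\omega J,\qquad B(\zeta,\bar\zeta_t)=-i\omega J, \tag{9}$$

where $J=J(s)$ is nowhere zero. Since $\omega$ is nonconstant, $\zeta(t,\cdot)$ and $\zeta_t(t,\cdot)$ are linearly independent for every $t$.

**Step 5: $\dim E\le2$.** Let $Y$ be the set of triples

$$([\xi],[\eta],L)\in\mathbb P(E)\times\mathbb P(\bar E)\times\operatorname{Gr}_2(\bar E)$$

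such that

$$\eta\in L,\qquad B(\xi,\eta)\in\mathbb CJ,\qquad B(\xi,L)\subset\operatorname{span}\{J,\omega J\}.$$

This is a projective algebraic set. By (9), it contains $([\zeta],[\bar\zeta],\operatorname{span}\{\bar\zeta,\bar\zeta_t\})$ for every $t$. Its projection to $\mathbb P(E)\times\mathbb P(\bar E)\subset\mathbb P(E\otimes\bar E)$ is therefore an infinite projective algebraic set.

Fix $s_0$. By $(*)$, this projection meets the hyperplane $B(\xi,\eta)(s_0)=0$. Since $J(s_0)\neq0$, there are a nonzero $\xi_0\in E$, linearly independent $\eta_0,\eta_1\in\bar E$, and constants $\epsilon_0,\epsilon_1$ such that

$$B(\xi_0,\eta_0)=0,\qquad B(\xi_0,\eta_1)=\epsilon_0J+i\epsilon_1\omega J=B(\epsilon_0\zeta+\epsilon_1\zeta_t,\ \bar\zeta) \tag{10}$$

for all $t$.

The elements of $E/\xi_0$ and $\bar E/\eta_0$ generate a finite extension of $\mathbb C(\omega)$. They are therefore meromorphic functions on a compact connected Riemann surface $\Sigma$. Put

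$$x(t)=\frac{\epsilon_0\zeta+\epsilon_1\zeta_t}{\xi_0},\qquad y(t)=\frac{\bar\zeta}{\eta_0},\qquad y_1=\frac{\eta_1}{\eta_0}.$$

The first equation in (10) gives $B(x\xi_0,y\eta_0)=\xi_0\eta_0(xy_s-qyx_s)$ for any functions $x,y$. The second equation thus becomes an identity of meromorphic differentials on $\Sigma$:

$$x(t)\,dy(t)-q\,y(t)\,dx(t)=dy_1. \tag{11}$$

As $y_1$ is nonconstant, $(\epsilon_0,\epsilon_1)\ne(0,0)$.

Consider the finitely many points of $\Sigma$ at which some element of $E/\xi_0$ has a pole. At such a point, let $-n$ be the least order of an element of $\bar E/\eta_0$. This space contains $1$, so $n\ge0$. By (3), the Laurent coefficient of order $-n$ of $y(t)$ is an element of $\mathcal A$. It is nonzero because the $y(t)$ span $\bar E/\eta_0$. By UC, there is a dense set of times at which none of these finitely many coefficients vanishes.

Take such a time, and suppose that $x(t)$ has a pole of order $j\ge1$. The leading coefficient of the left side of (11) there is a nonzero multiple of $qj-n$. This number is nonzero because $q\notin[0,\infty)$. So the left side has a pole of order $j+n+1$, while the right side has a pole of order at most $n+1$. This is impossible, so $x(t)$ is constant on $\Sigma$.

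By density, $\epsilon_0\zeta+\epsilon_1\zeta_t\in\mathbb C\xi_0$ for all $t$. Modulo $\mathbb C\xi_0$, the function $\zeta(t)$ is then zero if $\epsilon_1=0$, and equals $e^{-\epsilon_0t/\epsilon_1}\zeta(0)$ otherwise. Hence $r_{\mathbb C}=\dim E\le2$. ∎

## 4. Proof of Theorem 1

For both parts it suffices to prove the classification when $\mathcal E$ has UC. We no longer assume UC for $\mathcal A$, but the subintervals on which it holds have dense union.

**The rank bound holds on all of $I$.** We use the following observation. A $C^1$ curve in a Grassmannian that is locally constant on a dense open set is constant, because its derivative vanishes.

If $\omega$ is constant, apply this and Proposition 6 to the plane spanned by $\operatorname{Re}dZ(t)$ and $\operatorname{Im}dZ(t)$. We get $Z=c+Pu+Qv$ with $u+iv=Z(t_0,\cdot)$ for a fixed $t_0\in I$. Then (1) gives (F1).

Let $\omega$ be nonconstant. Put $\Pi(t)=\operatorname{span}_{\mathbb C}\{dZ(t),dZ_t(t)\}$, and let $S(t)$ be the space of real parts of elements of $\Pi(t)$. By (2), $dZ_t(t)$ is never a constant-coefficient combination of $dZ(t)$ and $d\bar Z(t)$. Thus $\dim\Pi(t)=2$ and $\dim S(t)\in\{3,4\}$ for all $t$.

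Suppose that the open set $\{t:\dim S(t)=4\}$ is nonempty, and let $I'$ be one of its components. By Proposition 6 and the observation, $\Pi$ is constant on $I'$. By continuity, $\Pi$ and hence $S$ would keep the same value at an endpoint of $I'$ lying in $I$. So there is no such endpoint, $I'=I$, and $r_{\mathbb C}=2$.

Otherwise $\dim S\equiv3$. In both alternatives of Proposition 6, $S$ is constant on the subinterval concerned. So $S$ is constant on $I$, and $r_{\mathbb R}=3$.

The normal forms in these two low-rank cases are due to [ST]. We include short derivations.

**The case $r_{\mathbb C}=2$.** Here $dZ_{tt}=m(t)\,dZ_t+n(t)\,dZ$. The function

$$R=\frac{dZ_t\wedge d\bar Z_t}{dZ\wedge d\bar Z}$$

is real, and differentiating (2) gives $im\omega+n+R=0$. Since $\omega$ is real and nonconstant, $m=2i\gamma$ with $\gamma$ and $n$ real. Then

$$R_t=(m+\bar m)R+n(i\omega-i\omega)=0.$$

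As $R=2\gamma\omega-n$, both $\gamma$ and $n$ are constant.

So $e^{-i\gamma t}dZ$ solves $y''=(n-\gamma^2)y$. According as $n-\gamma^2$ is negative, positive or zero, we obtain the formula in (F3), (F4) or (F5). The conditions on $U,V$ express that $dZ\wedge d\bar Z$ does not depend on $t$.

**The case $r_{\mathbb R}=3$.** Write $[\sigma,\sigma']$ for the abstract exterior product in $\Lambda^2S$. Let $W$ be the linear map that sends it to the 2-form $\sigma\wedge\sigma'$. The curve $X(t)=[\operatorname{Re}dZ,\operatorname{Im}dZ]$ is nonconstant, while $W(X(t))$ is constant. So $\ker W\ne0$.

Every plane in $\Lambda^2S$ has the form $[\sigma,S]$ with $\sigma\ne0$. It cannot lie in $\ker W$, since $\sigma\wedge\operatorname{Re}dZ=\sigma\wedge\operatorname{Im}dZ=0$ forces $\sigma=0$. Thus $\ker W$ is a line.

The planes in $S$ determined by $\ker W$ and by $X(t_0)$ are distinct. Let $dv$ span their intersection. Then we can write $\ker W=\mathbb R[df,dv]$ and $X(t_0)=[du,dv]$, so that $X(t)=[du+k(t)df,\,dv]$. Hence

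$$Z=c+P(u+kf)+Qv,\qquad\operatorname{Im}(\bar PQ)=1,\qquad df=f_v\,dv,$$

with $f_v$ nonconstant. Finally,

$$dZ_t\wedge d\bar Z=\big(P'\bar Q-Q'\bar P-|P|^2k'f_v\big)\,du\wedge dv .$$

So $P'\bar Q-Q'\bar P$ and $|P|^2k'$ are constant. The second constant is nonzero because $X$ is nonconstant. Rescaling $f$ makes it $1$, which gives (F2). ∎

**Remark 7.** For smooth $U_j$ there is no global rank bound. On the unit disc, start from the affine flow $e^t\operatorname{Re}z+ie^{-t}\operatorname{Im}z$. For distinct $\theta_1,\dots,\theta_N\in(0,\pi/2)$, put

$$v_j=\operatorname{Im}(e^{-i\theta_j}z),\qquad P_j=e^t\cos\theta_j+ie^{-t}\sin\theta_j,\qquad k_j=\int_0^t|P_j|^{-2}.$$

Add $\sum_j P_jk_jf_j(v_j)$, where the nonzero smooth real functions $f_j(v_j)$ are supported in pairwise disjoint caps $\{v_j>1-\varepsilon\}$. The result is locally of the form (F2), so it is a flow. The $k_j$ have distinct complex branch points, so $r_{\mathbb R}=N+2$.

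## 5. Proof of Theorem 2

The next lemma compares extreme frequencies. A related idea is used for Eulerian Fourier modes in [EHS].

**Lemma 8.** *Fix a label $a$, and suppose that the components of $\eta(t)=dZ(t,a)$ are exponential polynomials. Then $(\partial_t-i\gamma)^2\eta=n\eta$ for some real constants $\gamma,n$.*

*Proof.* By (2),

$$\eta'-i\omega\eta=\sigma\bar\eta,\qquad \sigma=\frac{\eta\wedge\eta'}{\eta\wedge\bar\eta}. \tag{12}$$

The denominator is constant, so $\sigma$ is an exponential polynomial. Suppose $\sigma\not\equiv0$.

Order the terms $t^je^{\lambda t}$ lexicographically by $(\operatorname{Re}\lambda,\operatorname{Im}\lambda,j)$, and let $\deg$ be the largest triple that occurs. The degree is additive under multiplication and does not increase under differentiation. From (12) and its conjugate,

$$\deg\sigma+\deg\bar\eta\le\deg\eta,\qquad\deg\bar\sigma+\deg\eta\le\deg\bar\eta .$$

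So $\deg|\sigma|^2\le0$. The same holds for the order given by $(-\operatorname{Re}\lambda,-\operatorname{Im}\lambda,j)$. Hence $|\sigma|^2$ is constant.

It follows that $\sigma$ extends to a zero-free entire function of exponential type. So $\sigma=\sigma_0e^{2i\gamma t}$ with $\gamma$ real. This formula also covers $\sigma\equiv0$. Now $y=e^{-i\gamma t}\eta$ satisfies $y'=i(\omega-\gamma)y+\sigma_0\bar y$, and therefore $y''=(|\sigma_0|^2-(\omega-\gamma)^2)\,y$. ∎

Let $\Omega_l$ be the closed set of labels at which $Z,Z_t,\dots,\partial_t^lZ$ are linearly dependent functions of $t$. By Baire's theorem, there is a least $l$ for which $\Omega_l$ has interior. On a disc in $\Omega_l\setminus\Omega_{l-1}$, each trajectory solves a unique monic constant-coefficient equation of order $l$. Its coefficients are analytic in $a$, by Cramer's rule.

On a smaller disc, the distinct characteristic roots $\lambda_j(a)$ are analytic and have constant multiplicities. There

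$$Z=\sum_jp_j(t,a)e^{\lambda_j(a)t},\qquad dZ=\sum_j(dp_j+t\,p_j\,d\lambda_j)\,e^{\lambda_jt},$$

where the $p_j$ are polynomials in $t$ with analytic coefficients and nowhere zero leading coefficients.

Suppose that all $\lambda_j$ are constant. By analyticity, the same differential equation holds on all of $\Omega$, so $Z$ is separable with analytic coefficients. Expand $dZ$ in the terms $t^he^{\lambda_jt}$, and choose a label at which none of the nonzero coefficient forms vanishes. Lemma 8 shows that at most two terms occur.

Otherwise, say $d\lambda_1\ne0$ on a smaller disc. Then $dZ$ contains the term $t^{1+\deg_t p_1}e^{\lambda_1t}$. So $\lambda_1$ is a double root of the equation in Lemma 8. It follows that $\lambda_1=i\gamma(a)$ is imaginary, that $p_1$ does not depend on $t$, and that no other exponent occurs in $dZ$. Thus

$$Z=c(t)+U(a)e^{i\gamma(a)t}$$

on this disc. The function $Y=Z-c$ satisfies $\operatorname{Re}(Y_t\bar Y)=0$ and $YY_{tt}=Y_t^2$ there, and hence everywhere. These identities say that each particle rotates uniformly about $c(t)$. ∎

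## 6. Proof of Theorem 3

All functions of the label are now restricted to the surface, unless stated otherwise. We use three consequences of (W2).

1. Free fall, meaning $Z_{tt}=-ig$ for all $t$, is impossible.
2. If at some time the surface lies in the zero set of a nonconstant real polynomial of degree at most two, then it is a horizontal line at that time. Indeed, no other analytic curve in a conic satisfies (W2).
3. Call a linear functional $\ell$ on the real functions of $s$ *admissible* if it vanishes on bounded functions, and extend it complex-linearly. By linear algebra, a function is bounded exactly when every admissible $\ell$ annihilates it. Thus $\ell(Z(t,\cdot))$ is always real, and for some $\ell$ it is not identically zero in $t$.

By Theorems 1 and 2, it suffices to consider the following cases.

### 6.1 Rotation about a common centre

Following one surface particle shows that $\operatorname{Im}c$ is bounded. So $\operatorname{Im}(Z-c)$ is uniformly bounded, while the radius $|Z-c|$ tends to infinity with $|s|$. Hence $(Z-c)_t=0$ for large $|s|$, and by analyticity for all $s$.

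The surface therefore moves by translation, and (W1) reads $\operatorname{Re}[(c''+ig)\bar Z_s]=0$. Since $c''+ig\not\equiv0$, the surface is a line, and so it is horizontal.

### 6.2 The families (F1) and (F2)

Put $\xi=u+kf$, $\theta=\arg P$ and $\mu=2\theta'|P|^{-2}$, with $f=0$ in (F1). Then

$$Z_{tt}=c''+P''\xi+Q''v+i\mu Pf .$$

Differentiating the constant $P'\bar Q-Q'\bar P$ gives $\operatorname{Re}(P''\bar Q)=\operatorname{Re}(Q''\bar P)$. So (W1) integrates to

$$q_t(\xi,v)+\mu(t)F=0,\qquad F=\int f\,dv. \tag{13}$$

Here $q_t$ is a real polynomial of degree at most two, with quadratic part

$$\tfrac12\operatorname{Re}(P''\bar P)\,\xi^2+\operatorname{Re}(Q''\bar P)\,\xi v+\tfrac12\operatorname{Re}(Q''\bar Q)\,v^2 .$$

It is constant only if $c''+ig=P''=Q''=0$ at time $t$.

In (F1), free fall is excluded, so some $q_t$ is nonconstant. The surface is then straight at one time. Since the flow is affine, the surface is straight, and hence horizontal, at all times.

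Now take a flow in (F2) that is not affine. If $v$ is constant on the surface, then the surface is always straight. We assume that $v$ is nonconstant and derive a contradiction.

*Reduction to bounded $u$ and $f$.* Locally in $\Omega$, $f$ is a non-affine analytic function of $v$. So $1,v,f$ are linearly independent on the surface. Since $k$ is injective, the surface is straight for at most one $t$. If $\mu\equiv0$, then (13) would give free fall. So there is a time interval $T$ on which $\mu\ne0$ and $\operatorname{Im}P\ne0$.

For admissible $\ell$ we have

$$\operatorname{Im}P\,(\ell u+k\,\ell f)+\operatorname{Im}Q\;\ell v=0 .$$

Thus $\ell v=0$ implies $\ell u=\ell f=0$. Hence $u-\lambda_1v$ and $f-\lambda_2v$ are bounded for some real constants $\lambda_1,\lambda_2$. Use these functions in place of $u,f$, and replace $Q$ by $Q+(\lambda_1+k\lambda_2)P$. This preserves the form (F2).

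Now $u$ and $f$ are bounded. By (W2), $Q$ is real and nonzero, and $v$ takes all real values. Analytic continuation along the real line is single-valued, so $f$ and $F$ are analytic functions of $v\in\mathbb R$. Also $F=O(|v|)$ as $|v|\to\infty$.

Dividing (13) by $v^2$ and letting $|v|\to\infty$ gives $Q''=0$. So the $v^2$ and $\xi v$ terms in (13) vanish. For $t\in T$, (13) then reads

$$F_0:=F-f_0v=R_t(u+k(t)f), \tag{14}$$

where $R_t$ is a polynomial of degree at most two. The constant $f_0$ does not depend on $t$, because the right side is bounded. The function $h=dF_0/dv=f-f_0$ is bounded and nonconstant. In particular, $R_t$ is nonconstant.

*The contradiction.* Take three distinct times $t_j\in T$, and put $\xi_j=u+k(t_j)f$. On a suitable short arc, (14) shows that $\xi_j$ is a nonconstant affine function of $\chi_j(F_0)$, where $\chi_j(x)$ is $x$ or a branch of $\sqrt{x-p_j}$.

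The three $\xi_j$ satisfy a linear relation with all coefficients nonzero. The functions $1$, $x$, and $\sqrt{x-p}$ for distinct $p$ are linearly independent. So we may take all three $\chi_j$ equal to one function $\chi$. Since $f$ is a multiple of $\xi_1-\xi_2$, the function $h$ is a nonconstant affine function of $\chi(F_0)$. Therefore

$$F_0=a_2h^2+a_1h+a_0$$

with real coefficients. This holds on the arc, and by analyticity for all $v$. Differentiating gives $h=(2a_2h+a_1)h'$. On a maximal interval where $h\ne0$, we obtain

$$2a_2h+a_1\log|h|=v+\text{const}.$$

If $a_1=0$, then $h$ is affine and nonconstant on $\mathbb R$, hence unbounded. If $a_1\neq0$, the interval has no finite endpoint, so it is $\mathbb R$. But the left side is then bounded above or below, because $h$ is bounded. Both cases are impossible.

### 6.3 The families (F3)–(F5)

For some admissible $\ell$, the function $\ell(Z(t,\cdot))$ is a nonzero real-valued combination of the two time factors. By linear independence of exponentials, $\gamma=0$ in (F4) and (F5). In (F3), either $\alpha+\beta=0$ or $\alpha\beta=0$.

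Except in the last case, $(Z-c)_{tt}=n(Z-c)$ for a real constant $n$. Then (W1) says that

$$\tfrac n2|Z-c|^2+\operatorname{Re}[(c''+ig)\bar Z]$$

is constant along the surface. The surface is unbounded, so $n=0$. On some time interval $c''+ig\neq0$, and there the surface is horizontal. Since $\operatorname{Im}Z_s$ is analytic in $t$, the surface is always horizontal.

It remains to consider

$$Z=c+U+wV,\qquad w=e^{i\beta t},\quad\beta\ne0 .$$

For every admissible $\ell$, the number $\ell U+w\,\ell V$ is real for all $t$. So $V$ and $\operatorname{Im}U$ are bounded. Fix an admissible $\ell$ with $\ell U=1$, and put $N=\int V\bar U_s\,ds$. Subtracting a constant from $V$, and absorbing the change in $c$, we arrange that $\ell N=0$.

By (W1), the expression

$$\operatorname{Re}\big[\overline{(c''+ig)}\,(U+wV)\big]-\beta^2\operatorname{Re}(wN)-\tfrac12\beta^2|V|^2$$

does not depend on $s$. Applying $\ell$ gives $\operatorname{Re}c''=0$. With $g_*(t)=g+\operatorname{Im}c''$, (W1) becomes

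$$g_*(t)\operatorname{Im}(U_s+wV_s)=\beta^2\operatorname{Re}\big(wV\bar U_s+V\bar V_s\big). \tag{15}$$

By (W2), $\operatorname{Im}c$ is bounded. So if $g_*$ is constant, it equals $g$. In particular $g_*\not\equiv0$.

If $V$ is constant, then $V=\ell N=0$. Equation (15) then gives $\operatorname{Im}U_s=0$, and the surface is horizontal. Assume from now on that $V_s(s_0)\ne0$ for some $s_0$.

*The function $g_*$ is constant.* Substitute $\bar w=1/w$. Equation (15) at $s_0$ gives $g_*=R(w)$, where $R$ is rational and is finite at $0$ and $\infty$. It has no pole on the unit circle, because $g_*$ is continuous on $\mathbb R$. For each $s$, (15) is now an identity of rational functions of $w$. At a pole $w_0$ of $R$ we would have

$$w_0V_s+2i\operatorname{Im}U_s-\bar V_s/w_0=0\quad\text{for all }s .$$

The real part of this equation is $\operatorname{Re}[(w_0-1/\bar w_0)V_s]=0$, and $w_0\ne1/\bar w_0$. So $V=V_0+V_1\tau(s)$, with constants $V_0$ and $V_1\ne0$, and with $\tau$ real and nonconstant. The imaginary part shows that $\operatorname{Im}U_s$ is a constant multiple of $\tau_s$.

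Divide (15) by $\tau_s$ on an arc where $\tau_s\neq0$. The left side no longer depends on $s$. The constant Fourier coefficient of the right side is $\beta^2(\operatorname{Re}(V_0\bar V_1)+|V_1|^2\tau)$, which does depend on $s$. This contradiction shows that $R$ has no poles. Hence $g_*\equiv g$, and $c=c_0+c_1t$ with $c_1$ real.

*Identification of the wave.* Put $\kappa=\beta^2/g$. The coefficient of $w$ in (15) gives $V_s=i\kappa V\bar U_s$. So $V=Ce^{i\kappa\bar U}$ on the surface, with $C\ne0$. The constant coefficient in (15) shows that

$$\operatorname{Im}U-\tfrac\kappa2|C|^2e^{2\kappa\operatorname{Im}U}$$

is constant along the surface. This is a strictly concave function of $\operatorname{Im}U$, so $\operatorname{Im}U$ is constant there.

Finally we extend the formula for $V$ to $\Omega$. We have

$$dU\wedge d\bar V=0,\qquad dU\wedge d\bar U+dV\wedge d\bar V\ne0.$$

So near a surface label, one of $\bar U$ and $V$ is a local complex coordinate, and the other is a holomorphic function of it. In this coordinate, $V-Ce^{i\kappa\bar U}$ is holomorphic and vanishes on an arc. It therefore vanishes nearby, and on all of $\Omega$ by real-analyticity. Then

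$$dZ\wedge d\bar Z=(1-\kappa^2|V|^2)\,dU\wedge d\bar U,$$

so $U$ is a local coordinate everywhere. This proves (4). ∎
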